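\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Contraction and the Matroid Partition Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition reduction algorithm for the matroid secretary problem observes a sample and then restricts itself to a partition matroid on some of the remaining elements. Abdolazimi, Karlin, Klein and Oveis Gharan proved that, on the complete binary matroid of rank $d$, no such algorithm can guarantee more than a $4d^{-1/4}$ fraction of the optimum. We give a short, self-contained proof of their theorem, which yields the stronger bound $(3\log_2 d+8)/d$. It rests on one observation: if all parts have size at most $t$, then contracting a suitable element halves the ambient space and loses at most $3t/2$ elements of the partition matroid.

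A single contraction also recovers their counterexample to a covering conjecture of B\'erczi, Schwarcz and Yamaguchi.
\end{abstract}

\section{Introduction}

In the matroid secretary problem \cite{BIK07}, the elements of a matroid $\cM$ reveal their nonnegative weights in uniformly random order. An algorithm accepts or rejects each element on arrival, and the accepted set must be independent. Its \emph{competitive ratio} is the fraction of $\opt_{\cM}(w)$ that it is guaranteed to collect in expectation, where $\opt_{\cM}(w)$ is the largest weight of an independent set under the weights $w$. Singla \cite{Sin26} recently showed that a constant ratio is achievable on every matroid, and Huang \cite{Hua26} obtained the optimal ratio $1/e$.

Several earlier algorithms for special classes, such as the one for graphic matroids in \cite{KP09}, replace $\cM$ by a simpler matroid.

\begin{definition}
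A \emph{partition reduction} $\cP$ of $\cM$ is a family of disjoint sets $P_1,\dots,P_m$ of elements, called \emph{parts}, such that choosing at most one element from each part always gives an independent set of $\cM$. The parts need not cover the ground set. The sets that can be chosen in this way form a partition matroid, also denoted by $\cP$.
\end{definition}

A \emph{partition reduction algorithm} rejects an initial sample, uses what it has seen to build a partition reduction on the unseen elements, and then accepts at most one element per part. Abdolazimi, Karlin, Klein and Oveis Gharan \cite{AKKO23} showed that this approach fails on the \emph{complete binary matroid} $\cB_d$, whose ground set is $\F_2^d$ and whose independent sets are the linearly independent ones. For $d\ge 2^{12}$, they bound its competitive ratio by $4d^{-1/4}$. The purpose of this note is to give a simpler proof, which also gives a better bound.

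\begin{theorem}[Informal]\label{thm:informal}
On $\cB_d$, no partition reduction algorithm has a competitive ratio above $(3\log_2 d+8)/d$.
\end{theorem}

A matroid has the \emph{$\alpha$-partition property} if some random partition reduction, chosen without a sample, satisfies $\E[\opt_{\cP}(w)]\ge\opt_{\cM}(w)/\alpha$ for all $w$. Dinitz \cite{Din13} asked whether a universal constant $\alpha$ suffices, and \cite{AKKO23} gave the negative answer. Taking the sample to be empty in Theorem~\ref{thm:main} below shows that $\cB_d$ requires $\alpha=\Omega(d/\log d)$, a bound due to Dughmi, Kalayci and Patel \cite{DKP24}.

A matroid is \emph{$c$-coverable} if its ground set is a union of $c$ independent sets. B\'erczi, Schwarcz and Yamaguchi \cite{BSY21} conjectured that such a matroid always has a $2c$-coverable partition reduction that uses all of its elements. This was disproved in \cite{AKKO23}, and independently in \cite{LMP22}. Our argument recovers the counterexample.

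\begin{theorem}\label{thm:cover}
Let $d\ge7$ and $c=\lceil(2^d-1)/d\rceil$. Then $\cB_d\setminus\{0\}$ is $c$-coverable, but every partition reduction that uses all of its elements has a part of size at least $2^d/3=\Omega(cd)$. In particular, no such reduction is $2c$-coverable.
\end{theorem}

\paragraph{Related Work.}
The proof in \cite{AKKO23} counts pairs of vectors in \emph{different} parts. Pairs whose sum lies outside the reduction are bounded by a matching argument in a hypergraph, and the others by orienting a graph. Comparing the counts produces a large part, and large parts are then removed one at a time. The proof in \cite{DKP24} goes through contention resolution. It uses a random linear map to build a pairwise independent set of low rank among parallel copies of the vectors, shows that the partition property would give a contention resolution scheme for this set, and shows that the property survives taking parallel copies. That result is stated without a sample. Cristi et al.\ \cite{CDKPP26} showed that its order $d/\log d$ is tight.

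Our contribution is the proof rather than the rate. Lemma~\ref{lem:contract} takes the place of both arguments, and it uses only the trivial bound on the number of pairs in the \emph{same} part.

Several ingredients have precedents. Pairs in the same part are counted in \cite{LMP22}, where they are played against the number of flats of a given rank. Counting the points lost in a contraction is standard in extremal matroid theory \cite{Kun93}, and B\'erczi and Schwarcz \cite{BS20} use contraction to describe reductions that preserve the rank. Averaging over sparse random $0/1$ weights is the strategy of \cite{AKKO23}. We draw the weights independently, as in the model of Kelly and Oxley \cite{KO82}, so that the sample requires no calculation. The union bound over hyperplanes is standard; see, for example, \cite{vdP22}.

\section{Main Technical Theorem}

The following inequality is all we need to know about partition reductions.

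\begin{theorem}[Main Technical]\label{thm:tech}
Let $P_1,\dots,P_m$ be a partition reduction of $\cB_d$. For all integers $t\ge1$ and $0\le k\le d$,
\[
\sum_{i=1}^m\min\{|P_i|,t\}\;\le\;2^{d-k}-1+\tfrac32kt.
\]
\end{theorem}

We prove it by lowering the dimension one step at a time. Note that the zero vector is dependent, so it never lies in a part.

\begin{lemma}\label{lem:contract}
Let $d\ge1$. If $\cB_d$ has a partition reduction with $n$ elements and parts of size at most $t$, then $\cB_{d-1}$ has one with at least $n-\frac32t$ elements and parts of size at most $t$.
\end{lemma}

\begin{proof}
Let the parts be $P_1,\dots,P_m$; we may assume $n>0$. Call an unordered pair of distinct vectors \emph{internal} if both lie in the same part. There are at most $nt/2$ internal pairs, so one of the $n$ elements, say $a\in P_1$, is the sum of at most $t/2$ of them.

Discard $P_1$, and apply the quotient map $\pi:\F_2^d\to\F_2^d/\{0,a\}\cong\F_2^{d-1}$ to the other parts. Vectors chosen from distinct parts among $P_2,\dots,P_m$ are independent together with $a$, so their images are distinct and independent. Hence $\pi(P_2),\dots,\pi(P_m)$ are disjoint and form a partition reduction of $\cB_{d-1}$, with parts of size at most $t$.

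Discarding $P_1$ loses at most $t$ elements. Applying $\pi$ loses one element for each remaining internal pair with sum $a$, so at most $t/2$ more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Shrink each $P_i$ to $\min\{|P_i|,t\}$ elements, and apply Lemma~\ref{lem:contract} $k$ times. The $k$ steps lose at most $\frac32kt$ elements, and what remains is a set of nonzero vectors in $\F_2^{d-k}$.
\end{proof}

\section{Main Theorems}

\subsection{Covering Number (Proof of Theorem~\ref{thm:cover})}

This subsection is not needed for the secretary bound. It uses the following classical result.

\begin{theorem}[Edmonds \cite{Edm65}]
For a positive integer $c$, a matroid is $c$-coverable if and only if $|F|\le c\cdot\rk(F)$ for every set $F$ of its elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A set of nonzero vectors of rank $r\ge1$ has at most $2^r-1$ elements, and $(2^r-1)/r$ increases with $r$. So $\cB_d\setminus\{0\}$ is $c$-coverable.

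Let $t$ be the largest size of a part in a reduction that uses all nonzero vectors. Theorem~\ref{thm:tech} with $k=1$ gives $2^d-1\le2^{d-1}-1+\frac32t$, that is, $t\ge2^d/3$. Covering this part takes $t$ independent sets of the reduction, whereas $2c\le\frac27\cdot2^d+2<2^d/3$ for $d\ge7$.
\end{proof}

\subsection{Partition Reduction Algorithms (Proof of Theorem~\ref{thm:informal})}

We work in the model of \cite{AKKO23}.

\begin{definition}[Randomized Partition Reduction Algorithm]
Before any element arrives, a \emph{randomized partition reduction algorithm} $\cA$ uses its random coins to choose a sample size and a rule. The sample $S$ is a uniformly random set of elements of that size. The rule maps $(S,w|_S)$ to a partition reduction $\cP$ whose parts are disjoint from $S$. For fixed weights $w$, we write
\[
\val_{\cA}(w)=\E[\opt_{\cP}(w)],
\]
where the expectation is over the coins and the sample.
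\end{definition}

However the algorithm selects elements within the parts, it collects at most $\val_{\cA}(w)$ in expectation.

\begin{theorem}[Main]\label{thm:main}
Let $d\ge3$, and let $\cA$ be a randomized partition reduction algorithm for $\cB_d$. There are weights $w:\F_2^d\to\{0,1\}$ with
\[
\opt_{\cB_d}(w)=d\qquad\text{and}\qquad\val_{\cA}(w)\le3\log_2d+8.
\]
In particular, $\val_{\cA}(w)\le4d^{-1/4}\opt_{\cB_d}(w)$ whenever $d\ge16$.
\end{theorem}

The last assertion contains the main theorem of \cite{AKKO23}. The first implies Theorem~\ref{thm:informal}, which is trivial for $d<3$.

\begin{proof}
Let $k=\lceil\log_2d\rceil+1\le d$ and $t=2^{d-k}$. Independently for each vector, assign weight $1$ with probability $1/t$ and weight $0$ otherwise.

Condition on the coins, on $S$ and on $w|_S$. This fixes the parts $P_i$ and leaves the distribution of their weights unchanged, since they are disjoint from $S$. Now $\opt_{\cP}(w)$ is the number of parts that contain a vector of weight $1$. By Theorem~\ref{thm:tech}, its conditional expectation is at most
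\[
\sum_i\min\Bigl\{\frac{|P_i|}{t},1\Bigr\}\le1+\tfrac32k.
\]
Therefore $\E_w[\val_{\cA}(w)]\le1+\frac32k$.

On the other hand, $\opt_{\cB_d}(w)<d$ only if all vectors of weight $1$ lie in one of the $2^d-1$ linear hyperplanes. Each hyperplane misses $2^{d-1}$ vectors, so
\[
\Pr[\opt_{\cB_d}(w)<d]\le2^d(1-1/t)^{2^{d-1}}\le2^de^{-2^{k-1}}\le(2/e)^d<\tfrac12.
\]
As $\val_{\cA}(w)$ is nonnegative, conditioning on $\opt_{\cB_d}(w)=d$ at most doubles its mean. So some $w$ with $\opt_{\cB_d}(w)=d$ has $\val_{\cA}(w)\le2+3k\le3\log_2d+8$.

Finally, for $d\ge16$ both $\log_2d$ and $8$ are at most $d^{3/4}$, which gives the last assertion.
\end{proof}

\section{Conclusion}

The contraction argument loses little. If we group the nonzero vectors by their last nonzero coordinate, we get a partition reduction with parts of sizes $1,2,4,\dots,2^{d-1}$. For $t=2^{d-k}$, the sum in Theorem~\ref{thm:tech} is then exactly $2^{d-k}-1+kt$. Thus the coefficient $\frac32$ cannot be lowered below $1$. We have not determined its best value.

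\end{document}
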